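\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
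\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Stability spaces of orbifold curves]{Uniformization and rigidity of stability spaces of orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an orbifold curve of positive genus with arbitrary weights we identify the space of
Bridgeland stability conditions with $\C\times\Omega$, where $\Omega$ is an explicit domain in a
space of polynomials, biholomorphic to a bounded pseudoconvex domain. We find all holomorphic
automorphisms of $\Omega$ and prove that the complex structure of the stability space determines
the weights. We also show that no complex orbifold curve of genus zero has a stability space of
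this form.
\end{abstract}

\maketitle

\section*{Introduction}

The stability conditions on a triangulated category are the points of a complex manifold
\cite{Br}, but this manifold has seldom been determined up to biholomorphism. For a smooth
projective curve it is $\C^2$ in genus zero \cite{Ok} and $\C\times\HH$ in positive genus
\cite{Br,Ma}, where $\HH$ is the upper half-plane. It is an affine space for quivers of types $A$
and $\widetilde A$ \cite{HKK}, and it is $\C\times\HH$ for wild Kronecker quivers \cite{DK}. In
these examples the complex structure retains little information about the category. The purpose
of this paper is to show that for orbifold curves of positive genus it retains much more.

Our starting point is a theorem of Collins and Polishchuk \cite[Thm.~7.7]{CP}. They consider
$\Z_2$-equivariant sheaves on a double covering of a curve $Y$ of genus $\ge1$, that is, sheaves
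on an orbifold curve with $n$ points of weight $2$. They realize the stability space as a
contractible open subset of $\C^{n+2}$. Each orbifold point contributes a copy of $\C$, on which
the central charge is expressed by the error function. For other weights, stability conditions of
slope type are constructed in \cite{BGR}.

We first extend the theorem of Collins and Polishchuk to all weights $\mm=(m_1,\ldots,m_n)$, in a
form suited to function theory. Let $\Sigma_m\simeq\C^{m-1}$ be the space of monic polynomials $f$
of degree $m$ with $f(0)=0$. Let $R(f)$ be the radius of convergence at $0$ of the inverse of the
entire function
$$F_f(z)=z\exp\int_0^z\bigl(e^{-f(t)}-1\bigr)\frac{dt}{t}.$$
Theorem \ref{main-thm} identifies the stability space of an orbifold curve of positive genus with
$\C\times\Omega_\mm$, where
$$\Omega_\mm=\bigl\{(\tau,f_1,\ldots,f_n)\in\C\times\Sigma_{m_1}\times\ldots\times\Sigma_{m_n}\ :\
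|e^{2\pi i\tau}|<R(f_1)\cdots R(f_n)\bigr\}.$$
The central charges are periods of the forms $e^{-f_i(z)}dz/z$. Koebe's theorem then implies that
$\Omega_\mm$ is biholomorphic to a \emph{bounded} pseudoconvex domain. For double coverings the
defining inequality is given by the logarithmic potential of the Gaussian measure (Corollary
\ref{double-cor}).

Our second result is an analog of Royden's theorem on Teichm\"uller spaces \cite{Ro}. We show in
Theorem \ref{rigid-thm} that $\Omega_\mm$ determines $\mm$ up to order. We also show that for
$n\ge1$ its automorphism group is generated by the real translations of $\tau$, the rotations of
the variables of the $f_i$ by roots of unity, and the permutations of points of equal weight. To
our knowledge, boundedness and rigidity are new even for double coverings.

The assumption on the genus cannot be removed. Over $\C$, the stability space of an orbifold curve
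is biholomorphic to $\C\times\Omega_\mm$ \emph{if and only if} the curve has positive genus and its
weights are $\mm$ (Theorem \ref{iff-thm}). We do not determine the complex structure in genus zero.
In particular, we do not know whether the quotient by $\C$ is a bounded domain when the genus is
zero and the orbifold Euler characteristic is negative.

The proofs draw on several earlier ideas. The plan of restricting a stability condition to the
orbifold points is that of \cite{CP}, and it rests on a lemma of Gorodentsev, Kuleshov and Rudakov
\cite{GKR}. A similar plan is carried out for fibered surfaces in \cite{DV}. At a single orbifold
point we replace the case analysis of \cite{CP} by the flat surface method of Haiden, Katzarkov and
Kontsevich \cite{HKK}. Our Theorem \ref{tube-thm} is the variant of their results in types $A$ and
$\widetilde A$ for a surface with a half-infinite cylinder. The link with the global problem is
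that the conformal radius of this cylinder decides which local stability conditions can be glued.
Finally, the proof of rigidity begins with the argument on Levi-flat boundaries that Remmert and
Stein \cite{RS} used for analytic polyhedra.

\medskip
\noindent
{\it Notation.} The ground field $k$ is algebraically closed, of characteristic not dividing the
weights. Square brackets around a list of objects or subcategories denote its extension closure. A
stability condition is written $\si=(Z,P)$ and is always assumed to be locally finite; its heart is
$P(0,1]$. For $s\in\C$ we obtain $s\cdot\si$ by multiplying $Z$ by $e^s$ and adding $\Im s/\pi$ to
all phases. For an orbifold curve $\XX$ we denote by $\Stab(\XX)$ the space of numerical stability
conditions on $D^b(\Coh\XX)$ with the support property: $\|[E]\|\le C|Z(E)|$ for all semistable
$E$. We will see that this property is automatic in positive genus, so that our space agrees with
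the one in \cite{CP}.

\section{Preliminaries}

We will use the following criteria. Parts (a) and (b) are Proposition 4.2(a) and Lemma 3.4(a) of
\cite{CP}. Part (c) is standard (see \cite[1.3.13--14]{BBD} and \cite{Br,Ma}).

\begin{lem}\label{crit-lem}
(a) Two stability conditions $(Z,P)$ and $(Z,P')$ such that $P(0,1]\sub P'(-1,2]$ are equal.

\noindent
(b) A stability function $Z$ on a Noetherian abelian category $H$ has the Harder--Narasimhan
property if $0$ is isolated in $\Im Z(H)$.

\noindent
(c) Suppose that $X_1,\ldots,X_r$ generate a triangulated category and that
$\bigoplus_{j,l}\Hom^{\le0}(X_j,X_l)$ is spanned by the identity maps. Then $[X_1,\ldots,X_r]$ is a
heart of finite length with simple objects $X_j$. Any choice of $Z(X_j)\in\HH\cup\R_{<0}$ defines a
stability condition with this heart, and the choices in $\HH^r$ form an open subset of the
stability space.
\end{lem}

Let $Y$ be a connected smooth projective curve with distinct points $y_1,\ldots,y_n$, and let
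$m_i\ge2$ be integers. The orbifold curve $\pi:\XX\to Y$ is the root stack on which
$\pi^*y_i=m_ip_i$. By its genus we mean $g(Y)$. If a finite group $G$ of order invertible in $k$
acts faithfully on a smooth projective curve $X$, then $[X/G]$ has this form.

We recall the basic facts about $\DD=D^b(\Coh\XX)$ (see \cite{GL,BGR}). The category $\Coh\XX$ is
hereditary and satisfies Serre duality with $\om_\XX=\pi^*\om_Y(\sum(m_i-1)p_i)$. Every object of
$\DD$ is a direct sum of shifts of vector bundles and torsion sheaves. We denote by $\DD_y$ the
subcategory of objects supported over $y\in Y$, and put $\DD_0=\bigoplus_y\DD_y$. The numerical
Grothendieck group $\NN(\DD)$ is generated by $[\OO_\XX]$, the class $\de=[\pi^*\OO_y]$, and the
classes of the $m_i$ simple sheaves at each $p_i$. The only relations say that the simple sheaves
at each $p_i$ add up to $\de$.

Let $p$ be a point of weight $m$. An \emph{arc} is a pair of integers $e=(a,b)$ with $a<b$, and its
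\emph{translates} are the arcs $(a+jm,b+jm)$, $j\in\Z$. The indecomposable sheaves supported at $p$
are
$$M_e=M_{a,b}=\OO(bp)/\OO(ap),$$
and two of them are isomorphic exactly when the arcs are translates of each other. For $a<b<c$
there is an exact sequence
\begin{equation}\label{abc-eq}
0\to M_{a,b}\to M_{a,c}\to M_{b,c}\to0.
\end{equation}
Let us say that there is an \emph{arrow} $(a,b)\to(c,d)$ of degree $0$ if $a\le c<b\le d$, and of
degree $1$ if $c<a\le d<b$. Then $\Hom^j(M_e,M_{e'})$ has a basis indexed by the arrows of degree
$j$ from $e$ to the translates of $e'$. For $j=0$ this holds because the sheaves are uniserial, and
the case $j=1$ follows by Serre duality.

In particular, $\Hom(M_{a,b},M_{a,b})=k$ only if $b-a\le m$. So a stability condition on the
category $\DD_p$ of objects supported at $p$ has finitely many stable objects up to shift, and
$\Stab(\DD_p)$ is a manifold of dimension $\rk K_0(\DD_p)=m$.

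\section{Stability conditions at an orbifold point}

In this section and the next we fix a point $p$ of weight $m\ge2$.

We picture arcs as semicircles in the upper half-plane. Thus $(a,b)$ and $(c,d)$ \emph{cross} if
$a<c<b<d$, and the arcs with an endpoint $b$ are ordered counterclockwise:
\begin{equation}\label{order-eq}
(b,b+1)<(b,b+2)<\ldots<(b-2,b)<(b-1,b).
\end{equation}
For a real function $\nu$ on a set of arcs and for $e=(a,b)$ we put
$$\nu_a(e)=\nu(e)-1,\qquad \nu_b(e)=\nu(e).$$
Arrows between distinct arcs occur in just two situations. If $e=(a,b)$ and $e'=(c,d)$ with
$a<c<b<d$, there is an arrow $e\to e'$ of degree $0$ and an arrow $e'\to e$ of degree $1$. If $e$
and $e'$ have a common endpoint $b$ and $e<e'$ in \eqref{order-eq}, there is a single arrow
$e\to e'$, and its degree $j$ satisfies
\begin{equation}\label{degree-eq}
\nu(e')+j-\nu(e)=\nu_b(e')-\nu_b(e).
\end{equation}

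\begin{definition}
A \emph{graded tree} consists of a set $\Gamma$ of pairwise noncrossing arcs, forming a tree with
vertex set $\Z$, and a function $\nu:\Gamma\to\Z$. We require that $\Gamma$ and $\nu$ be invariant
under translation by $m$, and that for every $b$ the function $\nu_b$ be strictly increasing on the
edges at $b$. We put $X_e=M_e[-\nu(e)]$ for $e\in\Gamma$.
\end{definition}

\begin{lem}\label{tree-lem}
For every graded tree, $[X_e\ |\ e\in\Gamma]$ is a heart of finite length in $\DD_p$ with simple
objects $X_e$. The heart of every stability condition on $\DD_p$ comes from a unique graded tree.
\end{lem}

\begin{proof}
An arrow $e\to e'$ of degree $j$ gives a morphism $X_e\to X_{e'}$ of degree $\nu(e')+j-\nu(e)$. For
crossing arcs the two degrees obtained in this way add up to $1$. Together with \eqref{degree-eq},
this shows that for a translation invariant pair $(\Gamma,\nu)$ the condition on $\Hom^{\le0}$ in
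Lemma \ref{crit-lem}(c) holds if and only if there are no crossings and all $\nu_b$ are strictly
increasing. An arc not crossing its translates has length at most $m$, so there are then finitely
many objects $X_e$. If $\Gamma$ is connected, they generate $\DD_p$ by \eqref{abc-eq}. This proves
the first assertion.

The heart of a stability condition is the extension closure of finitely many stable objects, whose
charges lie in a pointed cone. Hence it has finite length. Its simple objects are shifts of sheaves
$M_e$, so they define a pair $(\Gamma,\nu)$, and it remains to see that $\Gamma$ is a tree. The
classes of the simple objects form a basis of $K_0(\DD_p)$. This means that the map of graphs
$\Gamma/m\Z\to\R/m\Z$, both with vertex set $\Z/m$, which sends $(a,b)$ to the interval $[a,b]$, is
an isomorphism on cellular chains. Thus $\Gamma/m\Z$ is connected, its fundamental group is $\Z$,
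and $\Gamma$ is its universal covering.
\end{proof}

The same trees describe certain flat surfaces. For $s\in\C$ and $f\in\Sigma_m$ put
$$z=e^{2\pi i\zeta},\qquad Q(\zeta)=s-f(z),\qquad
\om=\om_{s,f}=e^{Q}d\zeta=e^{s-f(z)}\frac{dz}{2\pi iz}.$$
Let $S$ be the $\zeta$-plane with the flat metric $|\om|$. We have $\om=e^sd\xi$, where
$$\xi=\zeta+\frac1{2\pi i}\int_0^z\bigl(e^{-f(t)}-1\bigr)\frac{dt}t,\qquad e^{2\pi i\xi}=F_f(z).$$
For $a\in\Z$ the limit of $\xi$ as $\zeta\to a/m-i\infty$ is the entire function of $f$ given by
\begin{equation}\label{xi-eq}
\xi_a(f)=\frac am+\frac1{2\pi i}\lim_{\eps\to0}
\Bigl(\log\eps+\int_\eps^\infty\exp\bigl(-f(e^{2\pi ia/m}t)\bigr)\frac{dt}t\Bigr).
\end{equation}
Note that
\begin{equation}\label{sym-eq}
\xi_{a+m}=\xi_a+1,\qquad \xi_a\bigl(f(e^{2\pi i/m}z)\bigr)=\xi_{a+1}(f)-1/m.
\end{equation}

We need three facts from \cite[\S\S2.4--2.5]{HKK}. A flat surface \emph{of finite type} is complete
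and connected, has finitely many conical points (infinite angles are allowed), and the complement
of these points has finitely generated fundamental group. A \emph{saddle connection} is a geodesic
joining conical points and containing none in its interior.
\begin{itemize}
\item[(F1)] Suppose that near a puncture a $1$-form is $e^g$ times a meromorphic form, where $g$
has a pole of order $m\ge1$. Then metric completion adds $m$ conical points of infinite angle at
this puncture.
\item[(F2)] The smooth part of a flat surface of finite type is a compact Riemann surface with
finitely many punctures. Near each puncture the differential defining the flat structure is $e^g$
times a meromorphic one, with $g$ meromorphic.
\item[(F3)] Consider a flat surface of finite type and infinite area, with at least one conical
point and no horizontal saddle connections. The horizontal rays from the conical points cut it into
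half-planes and strips, with one conical point on each boundary line. Each strip contains one
saddle connection, and the surface deformation retracts onto the graph formed by these.
\end{itemize}

By (F1), applied to $S/\Z=\C^*$, the completion of $S$ is obtained by adding points $v_a$,
$a\in\Z$, of infinite angle, where $v_a$ lies at $a/m-i\infty$. More precisely, integration by
parts gives
\begin{equation}\label{asym-eq}
\xi-\xi_a=\frac{i\,e^{-f(z)}}{2\pi mz^m}\,(1+o(1))\qquad\text{for }\
\Bigl|\Re\zeta-\frac am\Bigr|\le\frac1{3m},\quad\Im\zeta\to-\infty,
\end{equation}
locally uniformly in $f$. So $\log(\xi-\xi_a)\sim-z^m$ maps a punctured neighborhood of $v_a$
conformally onto a left half-plane. A geodesic $\zeta(t)$ issuing from $v_a$ is horizontal in this
coordinate. Hence it is asymptotic to the line $\Re\zeta=a/m$, and there is a branch of
$\arg\dot\zeta$ tending to $\pi/2$ at $v_a$. The number
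$$\theta=\Im Q+\arg\dot\zeta$$
is constant along the geodesic, and we call it its \emph{angle at $v_a$}. By \eqref{asym-eq} it is
an angular coordinate at $v_a$, increasing counterclockwise.

The completion of $S$ is simply connected and nonpositively curved, so any two of its points are
joined by a unique geodesic \cite[II.4.1]{BH}. Thus a saddle connection is an embedded curve
joining some $v_a$ and $v_b$ with $a<b$, and we may denote it by the arc $e=(a,b)$. Two distinct
saddle connections have at most one common point, endpoints included.

By the theorem on turning tangents, the tangent of an embedded curve running from $v_a$ to $v_b$
with the above asymptotics turns by $-\pi$. So the angle of $e$ at $v_b$ exceeds its angle at $v_a$
by $\pi$. We define $\phi(e)\in\R$ by requiring that these angles be $\pi\phi_b(e)$ and
$\pi\phi_a(e)$. If we put
$$Z_\om(M_{a,b})=-\int_{v_a}^{v_b}\om=e^s(\xi_a-\xi_b),$$
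then $Z_\om(M_e)\in\R_{>0}\,e^{i\pi\phi(e)}$ for every saddle connection $e$.

\begin{lem}\label{hom-lem}
If $e$, $e'$ are saddle connections and $\Hom^j(M_e,M_{e'})\ne0$, then $\phi(e)\le\phi(e')+j$.
\end{lem}

\begin{proof}
It is enough to consider an arrow between distinct arcs. If the arcs have a common endpoint $b$,
the two curves are disjoint in $S$. So their angles at $v_b$ are ordered as in \eqref{order-eq},
and we apply \eqref{degree-eq}.

Now let $e=(a,b)$ and $e'=(c,d)$ with $a<c<b<d$. The curves meet once, and $e'$ passes there from
the right of $e$ to its left. Follow $e$ from $v_a$ to the intersection point and then follow $e'$
to $v_d$. This curve is embedded, so its total turning is $-\pi$. It follows that its exterior
angle at the corner equals $\pi(\phi(e')-\phi(e))$. Hence $\phi(e)<\phi(e')<\phi(e)+1$, which gives
the assertion for both arrows.
\end{proof}

\begin{thm}\label{tube-thm}
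There are stability conditions $\si_f$ on $\DD_p$, for $f\in\Sigma_m$, with central charges
$Z(M_{a,b})=\xi_a(f)-\xi_b(f)$, such that
$$\C\times\Sigma_m\to\Stab(\DD_p):(s,f)\mapsto s\cdot\si_f$$
is an isomorphism of complex manifolds. For every saddle connection $e$ of $\om_{s,f}$, the sheaf
$M_e$ is semistable of phase $\phi(e)$ with respect to $s\cdot\si_f$.
\end{thm}

\begin{proof}
{\bf Step 1}. Construction of $\si_f$. Call $\om=\om_{s,f}$ \emph{generic} if it has no horizontal
saddle connections. For fixed $f$ this excludes only countably many values of $\Im s$. For generic
$\om$, let $\Gamma$ be the set of saddle connections lying in the strips of (F3), and let
$\nu=\lfloor\phi\rfloor$. These curves are disjoint and form a tree, and each sector between
consecutive horizontal rays contains at most one of them. So $(\Gamma,\nu)$ is a graded tree. Since
$Z_\om(X_e)\in\HH$, Lemma \ref{tree-lem} gives a stability condition $\si_\om=(Z_\om,P_\om)$.

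Let $e'$ be any saddle connection and $X=M_{e'}[-\lfloor\phi(e')\rfloor]$. By Lemma \ref{hom-lem},
$\Hom^{<0}(X_e,X)=\Hom^{<0}(X,X_e)=0$ for all $e\in\Gamma$. Therefore $X$ lies in the heart, that
is,
\begin{equation}\label{floor-eq}
M_{e'}\in P_\om\bigl(\lfloor\phi(e')\rfloor,\lfloor\phi(e')\rfloor+1\bigr).
\end{equation}
Suppose that $\om'=\om_{s+t,f}$ is also generic. It has the same saddle connections as $\om$, with
$\phi$ increased by $\Im t/\pi$. By \eqref{floor-eq}, the simple objects in the heart of
$\si_{\om'}$ have all their $t\cdot\si_\om$-phases in $(-1,2)$. Hence $\si_{\om'}=t\cdot\si_\om$ by
Lemma \ref{crit-lem}(a). Thus $\si_f=(-s)\cdot\si_\om$ does not depend on the generic $s$. Letting
$s$ vary in \eqref{floor-eq}, we obtain the last assertion of the theorem.

\smallskip\noindent
{\bf Step 2}. The map is holomorphic. By equivariance it is enough to check this near a point where
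$\om$ is generic. Each edge $(a,b)$ of $\Gamma$ persists as a saddle connection for nearby $(s,f)$,
with a nearby value of $\phi$. Indeed, we can lift the perturbed segment $[\xi_a,\xi_b]$ to $S$ by
using \eqref{asym-eq} near its ends and the inverse function theorem on the remaining compact part.
There are finitely many edges up to translation. So by Step 1 the objects $X_e$ stay in the heart,
and the heart does not change. The central charge is holomorphic by \eqref{xi-eq}.

\smallskip\noindent
{\bf Step 3}. The map is injective. Suppose that $s\cdot\si_f=s'\cdot\si_{f'}$. Adding a constant
to $s$ and $s'$, we may assume that both forms are generic. They have the same graded tree and the
same periods, so they are glued from the same strips and half-planes in the same way. We get an
automorphism of the $\zeta$-plane which commutes with $\zeta\mapsto\zeta+1$, identifies the two
forms, and preserves the labels $v_a$ and the angles. It is a translation $\zeta\mapsto\zeta+c$.
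Since $f$ and $f'$ are monic, $mc\in\Z$, and the labels force $c=0$. So $f=f'$ and $e^s=e^{s'}$,
and the angles force $s=s'$.

\smallskip\noindent
{\bf Step 4}. The map is surjective. Let $\si=(Z,P)$ be a stability condition. Acting by $\C$ we
may assume that $P(1)=0$. Let $(\Gamma,\nu)$ be its graded tree. For each $a\in\Z$ take horizontal
rays $r_{a,j}$, $j\in\Z$, issuing from a vertex $a$ at the angles $\pi j$. For each edge $e=(a,b)$
take a horizontal strip with marked points $0$ and $-Z(M_e)$ on its boundary lines. Glue the first
line to $r_{a,j}\cup r_{a,j+1}$ with $j=\nu_a(e)$, and the second to $r_{b,j}\cup r_{b,j+1}$ with
$j=\nu_b(e)$. Fill all the other sectors with half-planes. Since $\Gamma$ is a tree, the complement
$S'$ of the vertices is a simply connected translation surface. Translation by $m$ generates a free
action of $\Z$ on $S'$. The annulus $S'/\Z$ is the smooth part of a flat surface of finite type with
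$m$ conical points, all of infinite angle.

The outermost edges of $\Gamma$ form a periodic chain $e_j=(b_j,b_{j+1})$, $j\in\Z$. Monotonicity
at $b_j$ gives $\nu(e_j)\le\nu(e_{j-1})$, so by periodicity all $\nu(e_j)$ are equal. Hence $e_j$
and $e_{j-1}$ occupy adjacent sectors at $b_j$, and the half-strips to the left of this chain are
glued to one another consecutively. So one end of $S'/\Z$ is a half-infinite cylinder. By (F2) we
can identify $S'/\Z$ with $\C^*$ so that the $1$-form is $G(z)dz/z$, where $G$ is an entire function
of finite order without zeros. Then $\log G$ is a polynomial, of degree $m$ by (F1). Rescaling $z$,
we identify $S'$ with the surface of a generic form $\om=\om_{s,f}$.

This gives an isomorphism of $\Gamma$ with the tree of $\om$, preserving the order of the edges at
each vertex. In a graded tree these orders determine the map $a\mapsto a+1$. Namely, the path from
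$a$ to $a+1$ starts with the smallest edge at $a$, leaves each later vertex by the successor of the
edge by which it arrived, and ends when there is no successor. So the isomorphism is a translation
on vertices, and after adding an element of $\frac1m\Z$ to $\zeta$ it is the identity.

At each vertex the angles in $S'$ and those defined by $\om$ differ by a multiple of $2\pi$. This
multiple is the same at both ends of an edge, because $\nu_b(e)-\nu_a(e)=1$ for both gradings. So
we can make it zero everywhere by adding an element of $2\pi i\Z$ to $s$. Then $\si=\si_\om$.
\end{proof}

\section{The conformal radius}

For a polynomial $f=c_1z+\ldots+c_mz^m$ put
$$\|f\|=\max_j|c_j|^{1/j},\qquad u(f)=-\frac1{2\pi}\log R(f),$$
where $R(f)$ is the radius of convergence of $F_f^{-1}$ at $0$. Note that $\|f\|\ge1$ on
$\Sigma_m$. For the classical theorems of Koebe, Fatou and Privalov used below we refer to
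\cite{Po}.

\begin{lem}\label{Koebe-lem}
There is a constant $C$, depending only on $m$, such that $C^{-1}\le R(f)\,\|f\|\le C$ for all
$f\in\Sigma_m$.
\end{lem}

\begin{proof}
Suppose that $F_f^{-1}$ converges on the disc of radius $r$. It is univalent there, so its image
contains the disc of radius $r/4$, and $F_f$ is univalent on the latter disc. By the distortion
theorem,
$$|e^{-f(z)}|=|zF_f'(z)/F_f(z)|\le3\qquad\text{for }|z|\le r/8.$$
Carath\'eodory's inequality gives $|c_j|(r/8)^j\le2\log3$, which proves the upper bound.

The product $R(f)\|f\|$ does not change when $f(z)$ is replaced by $f(\la z)$. So for the lower
bound we may consider polynomials, not necessarily monic, with $\|f\|=1$. For these the functions
$F_f=z+\ldots$ are uniformly bounded on the unit disc, and hence their inverses are defined on a
disc of fixed radius.
\end{proof}

For $f\in\Sigma_m$ let $B(f)$ be the set of $a\in\Z$ such that $M_{a,a+m}$ is $\si_f$-semistable.
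Let $\Delta_m\sub\Sigma_m$ be the locus where $B(f)=\Z$.

\begin{prop}\label{radius-prop}
(a) The set $B(f)$ is nonempty. For $a\in B(f)$ the sheaf $M_{a,a+m}$ has phase $1$, and
$\Im\xi_a(f)=u(f)$.

\noindent
(b) For $f'$ close to $f$ we have $u(f')=\max_{a\in B(f)}\Im\xi_a(f')$. In particular, $u$ is
continuous and plurisubharmonic on $\Sigma_m$.

\noindent
(c) The functions $\xi_a-\xi_{a-1}$, $a\in\Z/m$, map $\Delta_m$ homeomorphically onto the open
simplex of $m$-tuples of positive numbers with sum $1$. Also, $z^m\in\Delta_m$.
\end{prop}

\begin{proof}
(a) Take $s=0$. The function $F_f^{-1}$ lifts to an inverse branch of $\xi$, which identifies the
half-plane $\Im\xi>u(f)$ with a neighborhood of the end $\Im\zeta=+\infty$ of $S$. This branch
extends to a map from the closed half-plane to the completion of $S$. The boundary line contains a
conical point, since otherwise $F_f^{-1}$ would have no singularity on its circle of convergence.
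So this line is a periodic chain of horizontal saddle connections. It has the end
$\Im\zeta=+\infty$ on its left, so the labels $b_j$ of its successive vertices increase.

At $v_{b_j}$ the angle of $(b_{j-1},b_j)$ exceeds that of $(b_j,b_{j+1})$ by $\pi$. Hence all these
saddle connections have the same value of $\phi$, which is an odd integer. By Theorem
\ref{tube-thm} and \eqref{abc-eq}, the sheaf $M_{b_0,b_0+m}$ is semistable of this phase $\phi$.
Thus $b_0\in B(f)$, and by construction $\Im\xi_{b_0}=u(f)$.

Let $a<b<a+m$ with $a,b\in B(f)$. There are nonzero maps in both directions between $M_{a,a+m}$ and
$M_{b,b+m}$. So all these sheaves have the same phase $\phi$. The cone of $M_{a,a+m}\to M_{b,b+m}$
is $M_{a,b}[1]\oplus M_{a,b}$, and its Harder--Narasimhan factors have phases $\phi$ and $\phi+1$.
Therefore
\begin{equation}\label{Mab-eq}
M_{a,b}\in P(\phi),
\end{equation}
and in particular $\Im\xi_a=\Im\xi_b$.

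It remains to show that $\phi=1$. Semistability is a closed condition, so $B(f')\sub B(f)$ for $f'$
near $f$. It follows that the odd integer $\phi$ is locally constant, and we may take $f=z^m$. By
the symmetry $\zeta\mapsto\zeta+1/m$, every $v_a$ now lies on the boundary line, so
$z^m\in\Delta_m$. The reflection $\zeta\mapsto1/m-\ov\zeta$ preserves the saddle connection $(0,1)$,
and takes the angle $\theta$ at $v_0$ to the angle $\pi-\theta$ at $v_1$. Hence
$\pi\phi=\pi-\pi(\phi-1)$, that is, $\phi=1$.

(b) Choose $a\in B(f')\sub B(f)$, and let $b\in B(f)$ with $a<b<a+m$. By \eqref{Mab-eq}, both
$M_{a,b}$ and $M_{b,a+m}$ are $\si_f$-semistable of phase $1$. So they lie in $P'(1/2,3/2)$, where
$\si_{f'}=(Z',P')$. Thus $M_{a,b}$ is a subobject of $M_{a,a+m}\in P'(1)$ in the abelian category
$P'(1/2,3/2]$. This gives $\Im Z'(M_{a,b})\ge0$, that is, $\Im\xi_b(f')\le\Im\xi_a(f')=u(f')$.

(c) By \eqref{Mab-eq}, $f\in\Delta_m$ if and only if all the simple sheaves $M_{a-1,a}$ are
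semistable of phase $1$. The stability conditions with this property have the standard heart, and
those with $Z(M_{0,m})=-1$ are parametrized by the simplex. By (a), each of the latter has $s=0$ in
Theorem \ref{tube-thm}.
\end{proof}

\section{Classification of stability conditions in positive genus}

Put $\Sigma=\prod_i\Sigma_{m_i}$. For $\ff=(f_1,\ldots,f_n)\in\Sigma$ let $u(\ff)=\sum_iu(f_i)$ and
$B(\ff)=\prod_iB(f_i)\sub\Z^n$. Then
$$\Omega_\mm=\{(\tau,\ff)\in\C\times\Sigma\ :\ \Im\tau>u(\ff)\}.$$
For $\ba\in\Z^n$ we set
$$L_\ba=\OO\Bigl(\sum_ia_ip_i\Bigr),\qquad w_\ba=\tau-\sum_i\xi_{a_i}(f_i).$$
For each $(\tau,\ff)\in\C\times\Sigma$ there is a unique homomorphism $Z_{\tau,\ff}:\NN(\DD)\to\C$
such that
\begin{equation}\label{charge-eq}
Z_{\tau,\ff}(\de)=-1,\qquad Z_{\tau,\ff}(L_\ba)=w_\ba\quad\text{for all }\ba.
\end{equation}
It restricts to the central charge of $\si_{f_i}$ on $\DD_{y_i}$. By Proposition
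\ref{radius-prop}(a), for any $\ba\in B(\ff)$ the inequality defining $\Omega_\mm$ says that
$\Im Z_{\tau,\ff}(L_\ba)>0$.

Given $\ff$, let $P_0$ be the slicing of $\DD_0$ which is that of $\si_{f_i}$ on $\DD_{y_i}$, and in
which the sheaves supported at all other points have phase $1$. Choose $\ba\in B(\ff)$ and put
$L=L_\ba$. Then $L\otimes\pi^*\OO_y\in P_0(1)$ for every $y\in Y$. Let $\VV$ be the category of
bundles $L\otimes\pi^*W$, where $W$ is a vector bundle on $Y$, and let $\TT=P_0(0,1]$.

\begin{lem}\label{orth-lem}
For $V\in\VV$ we have $\Hom(P_0(0,+\infty),V)=0$ and $\Hom(V,P_0(-\infty,1))=0$.
\end{lem}

\begin{proof}
Given $T\in\DD_0$, let $D$ be the pull-back of an effective divisor on $Y$ which annihilates $T$.
Any morphism $T\to V$ becomes zero in $V(D)$, so it factors through $(V(D)/V)[-1]\in P_0(0)$.
Similarly, any morphism $V\to T$ factors through $V/V(-D)\in P_0(1)$.
\end{proof}

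\begin{prop}\label{exist-prop}
For $(\tau,\ff)\in\Omega_\mm$ there is a stability condition in $\Stab(\XX)$ with central charge
$Z=Z_{\tau,\ff}$ and heart $[\VV,\TT]$. Its slicing restricts to $P_0$ on $\DD_0$.
\end{prop}

\begin{proof}
Put
$$\DD^{\le0}=[\,\VV[j]\ (j\ge0),\ P_0(0,+\infty)\,],\qquad
\DD^{\ge1}=[\,\VV[j]\ (j<0),\ P_0(-\infty,0]\,].$$
By Lemma \ref{orth-lem}, $\Hom(\DD^{\le0},\DD^{\ge1})=0$. Objects of $\DD_0$ have truncation
triangles given by $P_0$. A vector bundle $E$ fits into exact sequences of sheaves
\begin{equation}\label{VET-eq}
0\to V\to E\to T\to0,\qquad 0\to E\to V'\to T'\to0,
\end{equation}
with $V,V'\in\VV$ and $T,T'$ torsion. We take $V=L\otimes\pi^*\pi_*(L^{-1}\otimes E)$, so that the
length of $T$ is at most $\rk(E)\sum_im_i$. For $j\ge0$ the octahedral axiom produces a truncation
triangle for $E[j]$ from the first sequence and the truncation of $T[j]$. For $j<0$ we use the
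triangle $T'[j-1]\to E[j]\to V'[j]$ in the same way. Thus we have a bounded $t$-structure, and its
heart $H$ contains $\VV$ and $\TT$.

The inclusion of $\DD_0$ and the restriction to the generic point are both $t$-exact. So $\TT$ is
the Serre subcategory of objects of rank zero in $H$, and any other indecomposable object of $H$ is
a vector bundle $E$. For such $E$ the kernel in $H$ of the map $V\to E$ from \eqref{VET-eq} lies in
$\TT$, so it vanishes by Lemma \ref{orth-lem}. Hence $T\in\TT$. We conclude that every object of $H$
has a subobject in $\VV$ with quotient in $\TT$.

We have $\Im Z(V)=\rk(V)\,\Im Z(L)$ on $\VV$, with $\Im Z(L)>0$. So $Z$ is a stability function on
$H$. The category $\TT$ has finite length, and its simple objects have finitely many numerical
classes. Hence $\Im Z(H)$ meets every bounded set in a finite set.

Let us check that $H$ is Noetherian. Along an increasing chain of subobjects $A_j\sub E$ the numbers
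$\Im Z(A_j)$ stabilize, so after passing to a quotient of $E$ we may assume that all $A_j$ lie in
$\TT$. Choose $V\sub E$ with $V\in\VV$ and $E/V\in\TT$. By Lemma \ref{orth-lem}, the $A_j$ embed into
$E/V$, so the chain stabilizes. Now Lemma \ref{crit-lem}(b) gives the Harder--Narasimhan property.
Since $\TT$ is a Serre subcategory, the slicing restricts to $P_0$.

The support property holds on $\DD_0$, where the stable objects have finitely many classes. Let
$E\in H$ be a bundle of rank $r$. By \eqref{VET-eq} we have $r\,\Im Z(L)\le|Z(E)|$ and
$[E]=r[L]+d\de+[T]$, where $\|[T]\|=O(r)$. Applying $Z$ we get $|d|\le|Z(E)|+O(r)$. Hence
$\|[E]\|=O(|Z(E)|)$. This proves the support property, and with it local finiteness.
\end{proof}

The next lemma is a version of \cite[Lemma 7.2]{GKR} and \cite[Lemma 7.3]{CP}.

\begin{lem}\label{GKR-lem}
Assume that $g(Y)\ge1$. If $E'\to E\to E''\to E'[1]$ is an exact triangle with $E\in\DD_y$ and
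$\Hom^{\le0}(E',E'')=0$, then $E',E''\in\DD_y$.
\end{lem}

\begin{proof}
The connecting map $H^{j-1}E''\to H^jE'$ is an isomorphism away from $y$. Since complexes split
into their cohomology sheaves, the hypothesis gives
$$\Hom(H^jE',H^{j-1}E'')=\Ext^1(H^jE',H^{j-1}E'')=0.$$
By Serre duality the second equality says that $\Hom(H^{j-1}E'',H^jE'\otimes\om_\XX)=0$. As
$\om_\XX$ has a nonzero section, both sheaves are torsion. Their summands supported away from $y$
are isomorphic, so they vanish by the first equality.
\end{proof}

\begin{thm}\label{main-thm}
Assume that $g(Y)\ge1$.

\noindent
(a) Every locally finite numerical stability condition on $\DD$ has the support property. There is
an isomorphism of complex manifolds
$$\C\times\Omega_\mm\to\Stab(\XX):(s,\tau,\ff)\mapsto s\cdot\si_{\tau,\ff},$$
where $\si_{\tau,\ff}$ is the stability condition of Proposition \ref{exist-prop}, with central
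charge given by \eqref{charge-eq} and \eqref{xi-eq}.

\noindent
(b) The domain $\Omega_\mm$ is biholomorphic to a bounded pseudoconvex domain.
\end{thm}

\begin{proof}
Let $\si=(Z,P)$ be a locally finite numerical stability condition.

\smallskip\noindent
{\bf Step 1}. Restriction to $\DD_0$. By Lemma \ref{GKR-lem}, $\si$ restricts to each $\DD_y$. At an
ordinary point $y$ the restriction has no stable objects other than the shifts of $\OO_y$, so
$\OO_y$ is $\si$-semistable. At $y_i$ the restriction is $s_i\cdot\si_{f_i}$ for a unique pair
$(s_i,f_i)$, by Theorem \ref{tube-thm}. Choose any $\ba\in B(\ff)$ and define $L$, $\VV$, $\TT$ as
above. All the sheaves $L_y=L\otimes\pi^*\OO_y$ are then semistable.

Some Harder--Narasimhan factor of $\OO_\XX$ has nonzero rank, so there exists a semistable vector
bundle $E\ne0$. For any such $E$ there are nonzero maps $E\to L_y$ and $L_y\to E[1]$, whence
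\begin{equation}\label{phase-eq}
\phi(E)\le\phi(L_y)\le\phi(E)+1.
\end{equation}
All $L_y$ have class $\de$, so their phases are congruent modulo $2$. By \eqref{phase-eq} they are
equal. Acting by a unique element of $\C$, we may assume that this phase is $1$ and that
$Z(\de)=-1$. Then all $s_i$ vanish, and $P$ restricts to $P_0$.

\smallskip\noindent
{\bf Step 2}. Semistable vector bundles have phases in $(0,1)$. We first show that $\OO_y$ is stable
for every ordinary point $y$. Let $G$ be a simple subobject of $\OO_y$ in $P(1)$, and let
$E'\sub\OO_y$ be the largest subobject all of whose composition factors are isomorphic to $G$. Then
$\Hom^{\le0}(E',\OO_y/E')=0$. So $E'\in\DD_y$ by Lemma \ref{GKR-lem}, and $Z(E')$ is a negative
integer. It follows that $E'=\OO_y$. Since $\de$ is primitive, $G=\OO_y$.

By \eqref{phase-eq} a semistable bundle $E$ has phase in $[0,1]$. If the phase were $1$ (resp.,
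$0$), all these $\OO_y$ would be composition factors of $E$ (resp., $E[1]$). This is impossible,
because $P(1)$ has finite length.

\smallskip\noindent
{\bf Step 3}. Identification of $\si$. Let $V\in\VV$. An indecomposable semistable object with a
nonzero map to $V$ either lies in $\DD_0$, or has the form $E$ or $E[-1]$ for a vector bundle $E$.
By Lemma \ref{orth-lem} and Step 2, its phase is less than $1$. In the same way, a semistable object
receiving a nonzero map from $V$ has positive phase. Therefore $\VV\sub P(0,1)$.

In particular $\Im Z(L)>0$, so $Z=Z_{\tau,\ff}$ for a unique $\tau$, and $(\tau,\ff)\in\Omega_\mm$.
The heart $[\VV,\TT]$ is contained in the heart $P(0,1]$, so the two coincide. Thus $\si$ is the
stability condition of Proposition \ref{exist-prop}. Since $\ba\in B(\ff)$ was arbitrary, this
argument also shows that $\si_{\tau,\ff}$ does not depend on $\ba$.

We have proved that the map in (a) is bijective. Its inverse is expressed through the central charge
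and the restrictions to the categories $\DD_y$. The restriction maps are continuous and are linear on
central charges, so the inverse is holomorphic by Theorem \ref{tube-thm}. This proves (a).

\smallskip\noindent
{\bf Step 4}. Proof of (b). The domain is pseudoconvex because $u$ is plurisubharmonic. Put
$q=e^{2\pi i\tau}$. On $\Omega_\mm$ we have $|q|<\prod_iR(f_i)$. By Lemma \ref{Koebe-lem} there is
a constant $C$ such that on $\Omega_\mm$
\begin{equation}\label{bound-eq}
\Im\tau>1-C,\qquad |q|\cdot\|f_i\|\le C\quad\text{for all }i.
\end{equation}
Write $f_i=\sum_jc_{ij}z^j$. Then the functions $(\tau+\sqrt{-1}\,C)^{-1}$ and $q^jc_{ij}$, for
$1\le j<m_i$, are bounded. They define an injective holomorphic map from $\Omega_\mm$ to an affine
space of the same dimension.
\end{proof}

In the situation of \cite{CP} the function $u$ can be computed in closed form.

\begin{cor}\label{double-cor}
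Let $X\to Y$ be a double covering of smooth projective curves with $n$ ramification points, where
$g(Y)\ge1$. Then the stability space of $[X/\Z_2]$ is biholomorphic to
$$\C\times\Bigl\{(\tau,x_1,\ldots,x_n)\in\C^{n+1}\ :\
\Im\tau>\sum_{j=1}^n\int_\R\log|x_j-t|\,e^{-t^2}dt\Bigr\}.$$
\end{cor}

\begin{proof}
For $f=z^2+2ixz$ formula \eqref{xi-eq} gives
$$\xi_1-\xi_0=\frac12+\frac1\pi\int_0^\infty e^{-t^2}\sin(2xt)\frac{dt}t
=\frac12+\frac1{\sqrt\pi}\int_0^xe^{-t^2}dt,$$
which is the function found in \cite[Prop.~7.5(d)]{CP}. It has no critical points, and both $\R$ and
$\Delta_2$ are lifts of the interval $(0,1)$ through $x=0$. So $\Delta_2=\R$. By Proposition
\ref{radius-prop}(b), $u$ is harmonic off $\R$ and equals $\max(\Im\xi_0,\Im\xi_1)$ near $\R$. Hence
its Laplacian is the probability measure $\pi^{-1/2}e^{-t^2}dt$ on $\R$. The function
$$2\pi u-\pi^{-1/2}\int_\R\log|x-t|\,e^{-t^2}dt$$
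is therefore harmonic on $\C$. It is bounded by Lemma \ref{Koebe-lem}, so it is constant. It remains
to make an affine change of $\tau$.
\end{proof}

\section{Holomorphic rigidity}

Write $\Omega=\Omega_\mm$. Its closure and boundary are taken in $\C\times\Sigma$. Let $\A$ be the
affine space of central charges with $Z(\de)=-1$. By Theorem \ref{tube-thm}, the map
$$\Pi:\C\times\Sigma\to\A:(\tau,\ff)\mapsto Z_{\tau,\ff}$$
is a local isomorphism.

We regard the $w_\ba$ as affine functions on $\A$. Up to an integer constant, $w_\ba$ depends only on
the class of $\ba$ in $J=\prod_i\Z/m_i$. The differentials $dw_\ba$, $\ba\in J$, span the cotangent
space. They are distinct and take the value $1$ on $\partial/\partial\tau$, so no two of them are
proportional. By Proposition \ref{radius-prop}(b), near a boundary point $(\tau,\ff)$ we have
\begin{equation}\label{polyhedron-eq}
\Omega=\{\Im w_\ba>0\ \text{ for all }\ba\in B(\ff)\}.
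\end{equation}
Put $\Delta=\prod_i\Delta_{m_i}$. If $\ff\in\Delta$, then every $\ba\in J$ defines a face of real
codimension one in \eqref{polyhedron-eq}. Indeed, the functions $\xi_a-\xi_0$, $0<a<m$, are local
coordinates on $\Sigma_m$ which are real on $\Delta_m$.

\begin{lem}\label{boundary-lem}
(a) A holomorphic map $\HH\to\Omega$ has nontangential limits in $\ov\Omega$ at almost all points of
$\R$.

\noindent
(b) Let $U$ be a ball in a complex vector space, $I\sub\R$ an open interval, and
$\Psi:\HH\times U\to\Omega$ a holomorphic map. Assume that for all $x\in I$ and $\eta\in U$ the point
$\Psi(w,\eta)$ leaves every compact subset of $\Omega$ as $w\to x$. Then for some $\bb\in J$ the
function $w_\bb\circ\Psi$ does not depend on $\eta$, and has real nontangential limits on a set of
positive measure.
\end{lem}

\begin{proof}
(a) By Fatou's theorem the bounded functions from Step 4 of the proof of Theorem \ref{main-thm} have
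limits almost everywhere. The limit of $(\tau+\sqrt{-1}\,C)^{-1}$ is almost everywhere nonzero. At
such points $\tau$ has a finite limit and $q$ has a nonzero limit, so all $c_{ij}$ have finite
limits.

(b) For almost every $x\in I$ the nontangential limit of $\Psi(\cdot,\eta)$ at $x$ exists for all
$\eta$ in a fixed countable dense subset of $U$. Let $w$ tend to such an $x$ nontangentially. The
functions $\tau\circ\Psi(w,\cdot)$ take values in a half-plane and converge at one point, so they are
locally uniformly bounded on $U$ by the Schwarz lemma. By \eqref{bound-eq}, the same holds for the
other coordinates. By Vitali's theorem, $\Psi(w,\cdot)$ converges locally uniformly to a holomorphic
map $\Psi_x:U\to\C\times\Sigma$. By assumption its image lies in $\partial\Omega$.

The product of the real analytic functions $\Im w_\bb\circ\Psi_x$, $\bb\in J$, vanishes on $U$. So one
of them vanishes identically, and $w_\bb\circ\Psi_x$ is a real constant. Since $J$ is finite, the same
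$\bb$ occurs for a set of $x$ of positive measure. For each fixed $\eta$, the partial derivatives of
$w_\bb\circ\Psi$ along $U$ are holomorphic functions on $\HH$ with nontangential limit zero on this
set. They vanish by Privalov's uniqueness theorem.
\end{proof}

The following lemma fails for $n=0$, and it is the source of rigidity.

\begin{lem}\label{entire-lem}
Assume that $n\ge1$. If $g$ is holomorphic on $\Omega$ and $dg\wedge dw_\ba=0$, then $g=G\circ w_\ba$
for an entire function $G$.
\end{lem}

\begin{proof}
Put $h(\ff)=\sum_i\Im\xi_{a_i}(f_i)$. In the global coordinates $(w,\ff)$, where $w=w_\ba$, the domain
$\Omega$ is given by $\Im w>u(\ff)-h(\ff)$, and the partial derivatives of $g$ along $\Sigma$ vanish.
Joining two points $\ff$, $\ff'$ by a segment, we see that $g(w,\ff)=g(w,\ff')$ for large $\Im w$, and
hence wherever both sides are defined. So $g=G(w)$, where $G$ is holomorphic for $\Im w>\inf(u-h)$.

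Suppose that this infimum is finite. By Lemma \ref{Koebe-lem} the pluriharmonic function $h$ is then
bounded above by a function of logarithmic growth, so it is constant. Thus $\xi_{a_1}$ is constant on
$\Sigma_{m_1}$, and by \eqref{sym-eq} so are all $\xi_a$. This is impossible, since their differences
are local coordinates.
\end{proof}

Let $\mathfrak S_\mm$ be the group of permutations of $\{1,\ldots,n\}$ preserving the weights. The
group
$$G_\mm=\R\times\Bigl(\prod_i\mu_{m_i}\rtimes\mathfrak S_\mm\Bigr)$$
acts faithfully on $\Omega_\mm$. Here $\R$ translates $\tau$, a root of unity $\eps\in\mu_{m_i}$
replaces $f_i(z)$ by $f_i(\eps z)$, and $\mathfrak S_\mm$ permutes the polynomials.

\begin{thm}\label{rigid-thm}
If $\Omega_\mm$ and $\Omega_{\mm'}$ are biholomorphic, then $\mm'$ is a permutation of $\mm$. For
$n\ge1$ we have $\Aut(\Omega_\mm)=G_\mm$.
\end{thm}

\begin{proof}
Let $\Phi:\Omega\to\Omega'=\Omega_{\mm'}$ be a biholomorphism. We mark with a prime everything that
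refers to $\mm'$. The dimension of $\Omega$ is $1$ exactly when $n=0$, so we may assume that
$n,n'\ge1$.

\smallskip\noindent
{\bf Step 1}. $\Phi$ is affine on central charges. Fix $\ba\in J$. There is a ball $U\sub\Sigma$ near
$\Delta$ on which $u=\sum_i\Im\xi_{a_i}$. In the coordinates $(w_\ba,\ff)$ the part of $\Omega$ over
$U$ is $\HH\times U$. Since $\Phi$ is proper, Lemma \ref{boundary-lem}(b) gives $\bb\in J'$ such that
$$d(w'_\bb\circ\Phi)\wedge dw_\ba=0$$
over $U$, and hence on all of $\Omega$. Applying Lemma \ref{entire-lem} on $\Omega$ and on $\Omega'$,
we find entire functions $G$, $G'$ with $w'_\bb\circ\Phi=G\circ w_\ba$ and
$w_\ba\circ\Phi^{-1}=G'\circ w'_\bb$. They are mutually inverse, so $G$ is affine. It is real on a
subset of $\R$ of positive measure, so its coefficients are real. Writing $\bb=\beta(\ba)$, we get
\begin{equation}\label{affine-eq}
w'_{\beta(\ba)}\circ\Phi=\la_\ba w_\ba+\kappa_\ba,\qquad\la_\ba\in\R^*,\quad\kappa_\ba\in\R.
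\end{equation}
The map $\beta:J\to J'$ is injective, because no two $dw_\ba$ are proportional. The same argument for
$\Phi^{-1}$ gives $|J'|\le|J|$, so $\beta$ is bijective. Hence $\Pi'\circ\Phi=\Lambda\circ\Pi$ for an
affine isomorphism $\Lambda:\A\to\A'$ defined over $\R$.

\smallskip\noindent
{\bf Step 2}. $\Lambda$ preserves a product of simplices. Let $\Theta\sub\partial\Omega$ be the part of
the boundary lying over $\Delta$. Consider the affine functions $\ell_{i,a}=\xi_a(f_i)-\xi_{a-1}(f_i)$
on $\A$, where $a\in\Z/m_i$. They satisfy $\sum_a\ell_{i,a}=1$. By Proposition \ref{radius-prop}(c),
$\Pi$ maps $\Theta$ bijectively onto
$$K=\{Z\in\A\ :\ Z\text{ is real and all }\ell_{i,a}(Z)>0\}.$$
This is the product of a line and $n$ open simplices. We claim that $\Lambda(\ov K)=\ov{K'}$.

Fix $\ff\in\Delta$. By Lemma \ref{boundary-lem}(a), at almost every point $x$ of the line in $\Theta$
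over $\ff$ the map $\Phi(\cdot,\ff)$ has a nontangential limit $x'\in\partial\Omega'$. We have
$\Pi'(x')=\Lambda\Pi(x)$. So $\Lambda$ lifts to an isomorphism $\widetilde\Phi$ from a neighborhood $N$
of $x$ to a neighborhood of $x'$. By \eqref{polyhedron-eq} we can choose $N$ so that $N\cap\Omega$ is
connected. On this set $\Phi$ and $\widetilde\Phi$ are lifts of the same map which agree at some point,
so they coincide.

Since $\Phi$ is proper, $\widetilde\Phi$ maps $N\cap\partial\Omega$ into $\partial\Omega'$. Every
$\ba\in J$ defines a face at $x$. So by \eqref{affine-eq}, for every $\bb\in J'$ the boundary
$\partial\Omega'$ contains open pieces of the hypersurface $\Im w'_\bb=0$ arbitrarily close to $x'$. By
\eqref{polyhedron-eq} this forces $x'\in\Theta'$. Comparing the inequalities \eqref{polyhedron-eq} at
$x$ and $x'$, we also see that all $\la_\ba$ are positive.

Thus $\Lambda$ maps a dense subset of $K$ into $K'$. The same holds for $\Lambda^{-1}$, and the claim
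follows.

\smallskip\noindent
{\bf Step 3}. The weights agree. The facets of $\ov K$ are given by the equations $\ell_{i,a}=0$. So
$\Lambda^*$ matches the functions $\ell'_{i,a}$ with positive multiples of the functions $\ell_{i,a}$.
The minimal linear relations among the $d\ell_{i,a}$ are $\sum_ad\ell_{i,a}=0$, one for each $i$. Hence
the matching respects the partition into blocks of sizes $m_i$, and $\mm'$ is a permutation of $\mm$.
The functions in one block are linearly independent and add up to $1$, so all the multiples equal $1$.

\smallskip\noindent
{\bf Step 4}. The automorphisms. Let $\mm'=\mm$. Composing $\Phi$ with an element of
$\mathfrak S_\mm$, we may assume that $\Lambda^*\ell_{i,a}=\ell_{i,\rho_i(a)}$ for some permutations
$\rho_i$ of $\Z/m_i$.

The lines contained in $\ov K$ have direction $\partial/\partial\tau$. So $\Lambda$ multiplies this
vector by a scalar $\la$, and all $\la_\ba$ equal $\la$. The differences $dw_\ba-dw_\bb$ lie in the span
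of the $d\ell_{i,a}$, on which $\Lambda^*$ has finite order. Since $\beta$ also has finite order,
\eqref{affine-eq} shows that the positive number $\la$ is a root of unity. Thus $\la=1$, and
$\Lambda^*$ permutes the forms $dw_\ba$.

Let ${\mathbf e}_i\in J$ be the $i$-th standard generator. We have $dw_\ba-dw_\bb=d\ell_{i,c}$ if and
only if $\bb=\ba+{\mathbf e}_i$ and $b_i=c$. Apply $\Lambda^*$ to the three forms indexed by $\ba$,
$\ba+{\mathbf e}_i$ and $\ba+2{\mathbf e}_i$, where $a_i=c-1$. The successive differences of their
images are $d\ell_{i,\rho_i(c)}$ and $d\ell_{i,\rho_i(c+1)}$. Hence $\rho_i(c+1)=\rho_i(c)+1$, that is,
$\rho_i$ is a rotation.

By \eqref{sym-eq}, after composing with an element of $\prod_i\mu_{m_i}$ we may assume that $\Lambda^*$
fixes all $\ell_{i,a}$. Then it acts on the finite set $\{dw_\ba\}$ by a translation, which must be
zero. So $\Lambda$ is a real translation along $\partial/\partial\tau$, and after composing with an
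element of $\R$ it is the identity. Since $\Pi$ is injective on $\Theta$, in Step 2 we now have $x'=x$.
So $\Phi$ is the identity on $N\cap\Omega$, and therefore on $\Omega$.
\end{proof}

\begin{remark}
By Theorem \ref{main-thm}(b), every holomorphic map $\C\to\Omega_\mm$ is constant. So for $g(Y)\ge1$
and $n\ge1$ the holomorphic automorphisms of $\Stab(\XX)=\C\times\Omega_\mm$ are exactly the maps
$(s,x)\mapsto(\alpha(x)s+\alpha'(x),\gamma x)$. Here $\gamma\in G_\mm$, and $\alpha$, $\alpha'$ are
holomorphic functions on $\Omega_\mm$ with $\alpha$ nowhere zero.
\end{remark}

\section{The case $Y\simeq\P^1$}

Proposition \ref{exist-prop} does not use the assumption on the genus. Nevertheless, Theorem
\ref{main-thm} does not extend to genus zero, even if one allows an arbitrary biholomorphism and
different weights.

\begin{thm}\label{iff-thm}
Let $\XX$ be an orbifold curve over $\C$ with weights $\mm$, of any genus. Then $\Stab(\XX)$ is
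biholomorphic to $\C\times\Omega_{\mm'}$ if and only if $g(Y)\ge1$ and $\mm'$ is a permutation of
$\mm$.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{main-thm}. Conversely, suppose that we are given a
biholomorphism, and let $\Phi:\Stab(\XX)\to\Omega'=\Omega_{\mm'}$ be its second component. The action
of $\C$ on $\Stab(\XX)$ is free, and $\Omega'$ is isomorphic to a bounded domain. So each orbit maps
injectively, and hence bijectively, to a fiber $\C\times\{x\}$. In other words, the fibers of $\Phi$
are the orbits.

If $g(Y)\ge1$, we obtain $\Omega_\mm\simeq\Omega'$ and apply Theorem \ref{rigid-thm}. So let $Y=\P^1$.
We derive a contradiction according to the sign of $\chi=2-\sum_i(1-1/m_i)$.

\smallskip\noindent
{\bf Case 1}: $\chi>0$. If $n\le2$, then $\DD$ is the derived category of an acyclic quiver of type
$\widetilde A$ \cite{GL}. So $\Stab(\XX)$ is an affine space by \cite[Thm.~6.2]{HKK}, and $\Phi$ is
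constant, which is absurd.

Otherwise $n=3$ and $\XX=[\P^1/G]$ for a finite subgroup $G\sub\operatorname{PGL}_2(\C)$. By \cite{Ok},
$\Stab(\P^1)\simeq\C^2$, and the classification given there shows that every stability condition on
$\P^1$ is $G$-invariant. Induction \cite{MMS} therefore gives a holomorphic embedding
$\C^2\to\Stab(\XX)$. The induced conditions have the support property, since the class of a sheaf $E$
on $\XX$ has norm $O(\rk E+|\deg E|)$. The map $\Phi$ is constant on this copy of $\C^2$, although its
fibers have dimension one.

\smallskip\noindent
{\bf Case 2}: $\chi=0$. Here there is a group of autoequivalences of $\DD$ which acts on rank and
degree through the full group $\operatorname{SL}_2(\Z)$ \cite{LM}. It acts holomorphically on
$\Omega'$. The central charges fill an open set, so an autoequivalence acting trivially on $\Omega'$
acts on $\NN(\DD)$ by $\pm1$. Hence $\operatorname{PSL}_2(\Z)$ is a quotient of a subgroup of
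$\Aut(\Omega')$. But $\dim\Omega'>1$, so $\Aut(\Omega')$ has an abelian subgroup of finite index by
Theorem \ref{rigid-thm}. This is a contradiction.

\smallskip\noindent
{\bf Case 3}: $\chi<0$. We will find infinitely many boundary faces, while $\Omega'$ has finitely many.
The line bundles $\OO$, $\OO(ap_i)$ for $0<a<m_i$, and $\pi^*\OO(1)$ form a full strong exceptional
collection \cite{GL}. Omitting the last one, we get the derived category of a star-shaped quiver with
arms of lengths $m_i-1$. Since $\chi<0$, this quiver is neither Dynkin nor affine. So it contains a
proper affine subquiver. Choose a vertex $v$ outside this subquiver, adjacent to a vertex $v'$ in it,
and let $S_v$ be the simple representation at $v$.

The affine subquiver has infinitely many indecomposable preprojective representations $M$. They are
exceptional, their dimension vectors are pairwise nonproportional, and $l=\dim M_{v'}\ge3$ for all but
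finitely many of them. Fix $M$ with $l\ge3$. In a suitable order, $M$ and $S_v$ form an exceptional pair
$(E_1,E_2)$ with $\Hom^*(E_1,E_2)=\C^l[-1]$. By \cite{CB} this pair extends to a full exceptional
collection for the star. Appending $\pi^*\OO(1)$, we get a full exceptional collection
$(E_1,\ldots,E_r)$ in $\DD$. After shifting $E_3,\ldots,E_r$ it satisfies the assumption of Lemma
\ref{crit-lem}(c).

Let $U\sub\HH^{r-2}$ be a ball. For $(w,\eta)\in\HH\times U$ let $\si(w,\eta)$ be the stability
condition with heart $[E_1,\ldots,E_r]$ and
$$Z(E_1)=-1,\qquad Z(E_2)=w,\qquad(Z(E_3),\ldots,Z(E_r))=\eta.$$
The Serre subcategory $[E_1,E_2]$ of the heart is the category of representations of the Kronecker
quiver with $l$ arrows, and $\phi(E_2)<\phi(E_1)$. Dimension vectors $(d_1,d_2)$ with
$d_1/d_2\in I=(2/3,3/2)$ lie in the fundamental region of this wild quiver, so they are Schur roots
\cite{Ka}. By \cite[Thm.~6.1]{Sc} there is a $\si(w,\eta)$-stable object with each of these dimension
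vectors. Its central charge is $d_2w-d_1$. Hence, as $w\to x\in I$, the number
$$\inf\Bigl\{\frac{|Z(E)|}{\|Z\|\cdot\|[E]\|}\ :\ E\ne0\text{ semistable}\Bigr\}$$
tends to zero. As a function on $\Stab(\XX)$ this number is $\C$-invariant and locally bounded away
from zero. So $\Phi(\si(w,\eta))$ leaves every compact subset of $\Omega'$.

By Lemma \ref{boundary-lem}(b), there is $\bb\in J'$ such that $w'_\bb(\Phi(\si(w,\eta)))$ depends only
on $w$. The $\C$-translates of the $\si(w,\eta)$ fill an open subset of $\Stab(\XX)$, and $\Stab(\XX)$
is connected by our assumption. So the identity of meromorphic forms
$$d(w'_\bb\circ\Phi)\wedge d\bigl(Z(M)/Z(S_v)\bigr)=0$$
holds on all of $\Stab(\XX)$. Since $J'$ is finite, two different representations $M$ and $M'$ give the
same $\bb$. The form $d(w'_\bb\circ\Phi)$ vanishes nowhere, so $Z(M)/Z(S_v)$ and $Z(M')/Z(S_v)$ have
proportional differentials. This contradicts the linear independence of $[M]$, $[M']$ and $[S_v]$.
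\end{proof}

\begin{remark}
Among curves of genus zero the stability space does not determine the weights. For example, the weights
$(2,4)$ and $(3,3)$ both give $\C^6$, by \cite[Thm.~6.2]{HKK}.
\end{remark}

\end{document}
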